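\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BML}{\textbf{BML}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathord{\boldsymbol{!}}}
\newcommand{\within}{\mathrel{{:}{\succeq}}}
\newcommand{\bx}[1]{\Box^{\succeq #1}}
\newcommand{\open}[2]{\mathord{\blacktriangleright}^{#1\within #2}}
\newcommand{\shut}[1]{\mathord{\blacktriangleleft}^{#1}}
\newcommand{\all}[2]{\forall #1\within #2.\,}
\newcommand{\Mc}{\mathfrak{M}^{\mathsf c}}
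\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case} (#1).\ }
\newcommand{\dir}[1]{\par\noindent($#1$)\ }

\title{Completeness of Bounded Modal Logic\\[0.3em]
  \large A Short Proof without Weakening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded Modal Logic (\BML), due to Murase and Maniwa, is a constructive modal
logic for multi-stage programming in which modalities are bounded by named
scopes. Its central theorem says that natural deduction is sound and complete
for a two-layered Kripke semantics. The existing completeness proof encodes
truth at a scope by a modal formula, and it needs persistency, weakening and
inversion lemmas to move derivations into and out of this encoding.

This paper proves the same theorem without the encoding and without those
lemmas. We call a formula \emph{available} in a scope if it is derivable in
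every extension of the context whose position lies inside that scope. The
inference rules then say directly that availability obeys the clauses of the
Kripke semantics. The resulting completeness proof invokes each of the seven
rules once and contains no induction on derivations. Persistency and the
original truth lemma follow as corollaries.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Kripke Completeness for Bounded Modal Logic}
In multi-stage programming, generated code may mention variables bound in the
surrounding program. Murase and Maniwa~\cite{MM} introduced \BML{} to give a
logical account of such dependencies. Scopes are named by \emph{classifiers},
and $\bx{\beta}A$ describes code of type $A$ that may use the variables of the
scope $\beta$. A context records two preorders on scopes, nesting ($\preceq$)
and stage transition ($\sqsubseteq$), together with a current scope, its
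\emph{position}. The main theorem about this logic~\cite[Section~5]{MM} is
soundness and completeness:
\[
  \Gamma\vdash A \iff \Gamma\Vdash A,
\]
together with the corresponding equivalences for the judgments
$\gamma\preceq\delta$ and $\gamma\sqsubseteq\delta$.

\paragraph*{Positions in the Canonical Model}
Two features of \BML{} obstruct the usual canonical model, in which worlds are
contexts and truth is derivability. First, truth has to be defined at every
scope, whereas $\Gamma\vdash A$ speaks only about the position of $\Gamma$.
Second, extending a context can move its position and thereby destroy
derivability. For example, $p^\gamma\vdash p$ holds, but $p$ is no longer
derivable after we append the item $\shut{\rt}$, which returns to the global
scope~$\rt$.

The proof in~\cite{MM}, the only one we know of, represents ``$A$ is true at
$\gamma$'' by the judgment
\begin{equation}\label{eq:old}
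  \Gamma,\shut{\rt}\vdash\bx{\gamma}A.
\end{equation}
To reason about $A$, one must then transport a derivation of~\eqref{eq:old} to
a larger context, open the extra box, apply a rule, and close the box again.
This takes three admissibility results: persistency of derivations along
$\preceq$ (stated there without proof), inversion of $\Box$-introduction, and a
weakening lemma that inserts items into the middle of a context. On top of
these, the truth lemma builds seven derivation trees and argues three times by
contraposition.

\paragraph*{Our Proposal: Availability in a Scope}
We remove both obstacles with one definition. Say that $A$ is \emph{available}
in $\gamma$ under $\Gamma$ if
\[
  \Theta\vdash A\quad\text{for every extension $\Theta$ of $\Gamma$ whose
  position is nested in $\gamma$.}
\]
This makes sense for every scope $\gamma$, and it survives context extension
for a trivial reason: a longer context has fewer extensions.

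Availability looks harder to establish than derivability, but the extra
strength costs nothing. The hypothesis rule already says that an assumption is
available in its scope. The elimination rules preserve availability. In
particular, $\Box$-elimination in $\Theta$ asks for a premise in the context
$\Theta,\shut{\gamma}$, and this is just one more extension of $\Gamma$
positioned in $\gamma$. Finally, an introduction rule for $\Theta$ only
requires us to append one item to $\Theta$. Every derivation is thus built in
the context where it is needed, and none has to be moved.

\paragraph*{Contributions and Organization}
Sections~\ref{sec:nd} and~\ref{sec:sem} recall the proof system and the
semantics of~\cite{MM}. Section~\ref{sec:main} establishes soundness and
completeness for the full language, arbitrary contexts and all three forms of
judgment. Our contribution is the completeness argument, whose core is
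Lemma~\ref{lem:unfold}. Soundness is the same routine induction as
in~\cite{MM}, included to keep the paper self-contained.
Section~\ref{sec:meta} derives persistency and the original truth lemma. All
proofs are given in the appendices, and none relies on a result from the
literature.

\section{Natural Deduction}\label{sec:nd}

Fix an infinite set of classifiers $\alpha,\beta,\gamma,\delta$, including a
constant $\rt$ that is never bound. Formulas are generated by
\[
  A,B ::= p \mid A\to B \mid \bx{\beta}A \mid \all{\alpha}{\beta}A
\]
and are identified up to renaming of bound classifiers. We write $\FC(A)$ for
the set of free classifiers of $A$. If $\sigma$ maps these to classifiers,
$A\sigma$ is the result of simultaneous capture-avoiding substitution;
$A[\alpha:=\delta]$ is the special case that replaces only $\alpha$.

\begin{definition}[Contexts]
A (well-formed) \emph{context} $\Gamma$ is a list of items. It has a finite set
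$\Dom(\Gamma)$ of classifiers, a position $\pos(\Gamma)\in\Dom(\Gamma)$, and
\emph{edges} of two kinds, $\preceq$ and $\sqsubseteq$. The empty context has
domain $\{\rt\}$, position $\rt$ and no edges. A context $\Gamma$ may be
extended by an item $X$ as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Item $X$ & Condition & $\pos(\Gamma,X)$ & New edges\\
\midrule
$A^\delta$ & $\FC(A)\subseteq\Dom(\Gamma)$ & $\delta$
  & $\pos(\Gamma)\preceq\delta$\\
$\open{\delta}{\beta}$ & $\beta\in\Dom(\Gamma)$ & $\delta$
  & $\pos(\Gamma)\sqsubseteq\delta$,\ \ $\beta\preceq\delta$\\
$\delta\within\beta$ & $\beta\in\Dom(\Gamma)$ & $\pos(\Gamma)$
  & $\beta\preceq\delta$\\
$\shut{\gamma}$ & $\gamma\sqsubseteq_\Gamma\pos(\Gamma)$ & $\gamma$ & none\\
\bottomrule
\end{tabular}
\end{center}
The first three items \emph{declare} $\delta$: they require
$\delta\notin\Dom(\Gamma)$ and add $\delta$ to the domain. The relation
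$\preceq_\Gamma$ is the least preorder on $\Dom(\Gamma)$ containing the
$\preceq$-edges, and $\sqsubseteq_\Gamma$ is the least one containing the edges
of both kinds.
\end{definition}

The judgments $\Gamma\vdash\gamma\preceq\delta$ and
$\Gamma\vdash\gamma\sqsubseteq\delta$ mean $\gamma\preceq_\Gamma\delta$ and
$\gamma\sqsubseteq_\Gamma\delta$; in~\cite{MM} these two closures are written
as inference rules. We write $\Gamma\preccurlyeq\Delta$ when $\Gamma$ is a
prefix of the context $\Delta$. The domain and both preorders of $\Gamma$ are
then contained in those of $\Delta$, since edges are only ever added.

A formula $A$ is \emph{over} $\Gamma$ if $\FC(A)\subseteq\Dom(\Gamma)$. As
in~\cite{MM}, judgments concern well-formed contexts and formulas over them.
Figure~\ref{fig:rules} gives the rules for $\Gamma\vdash A$.

\begin{figure}[ht]
\begin{gather*}
\frac{A^\delta\in\Gamma\qquad\delta\preceq_\Gamma\pos(\Gamma)}
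     {\Gamma\vdash A}\ \text{Hyp}\\[1ex]
\frac{\Gamma,A^\delta\vdash B\qquad\delta\notin\FC(B)}
     {\Gamma\vdash A\to B}\ {\to}\text{-I}
\qquad
\frac{\Gamma\vdash A\to B\qquad\Gamma\vdash A}
     {\Gamma\vdash B}\ {\to}\text{-E}\\[1ex]
\frac{\Gamma,\open{\delta}{\beta}\vdash B\qquad\delta\notin\FC(B)}
     {\Gamma\vdash\bx{\beta}B}\ \Box\text{-I}
\qquad
\frac{\Gamma,\shut{\gamma}\vdash\bx{\beta}B\qquad
      \beta\preceq_\Gamma\pos(\Gamma)}
     {\Gamma\vdash B}\ \Box\text{-E}\\[1ex]
\frac{\Gamma,\delta\within\beta\vdash B}
     {\Gamma\vdash\all{\delta}{\beta}B}\ \forall\text{-I}
\qquad
\frac{\Gamma\vdash\all{\alpha}{\beta}B\qquad\beta\preceq_\Gamma\delta}
     {\Gamma\vdash B[\alpha:=\delta]}\ \forall\text{-E}
\end{gather*}
\caption{The seven rules of \BML.}\label{fig:rules}
\end{figure}

\section{Kripke Semantics}\label{sec:sem}

A model has two layers. Each world carries a structure of scopes, and this
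structure grows from one world to the next.

\begin{definition}[\BML-Model]
A \emph{\BML-structure} $\langle D,\preceq,\sqsubseteq,V,\rt\rangle$ consists
of a set $D$, preorders ${\preceq}\subseteq{\sqsubseteq}$ on $D$, a
$\preceq$-least element $\rt$, and a $\preceq$-upward-closed set
$V(p)\subseteq D$ for each atom~$p$. A \emph{\BML-model} is a nonempty preorder
$\langle W,\preccurlyeq\rangle$ with a \BML-structure
$\langle D_w,\preceq_w,\sqsubseteq_w,V_w,\rt_w\rangle$ for each $w\in W$, such
that $D_w$, $\preceq_w$, $\sqsubseteq_w$ and $V_w(p)$ increase along
$\preccurlyeq$, while $\rt_w$ stays the same.
\end{definition}

A \emph{$w$-assignment} $\rho$ is a partial map from classifiers to $D_w$ with
$\rho(\rt)=\rt_w$. It is always taken to be defined on the classifiers being
interpreted, and it is also a $v$-assignment for each $v\succcurlyeq w$.
Satisfaction at $d\in D_w$ is given by the clauses below, where $e$ ranges
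over $D_v$. They are the clauses of~\cite{MM} with the auxiliary relation
$\vDash$ used there unfolded.
\begin{alignat*}{2}
&w,d\Vdash^\rho p &&\iff d\in V_w(p);\\
&w,d\Vdash^\rho A\to B &&\iff \forall v\succcurlyeq w.\ \forall e\succeq_v d.\
   (v,e\Vdash^\rho A\implies v,e\Vdash^\rho B);\\
&w,d\Vdash^\rho \bx{\beta}B &&\iff \forall v\succcurlyeq w.\
   \forall e\sqsupseteq_v d.\
   (\rho(\beta)\preceq_v e\implies v,e\Vdash^\rho B);\\
&w,d\Vdash^\rho \all{\alpha}{\beta}B &&\iff \forall v\succcurlyeq w.\
   \forall e\succeq_v\rho(\beta).\ (v,d\Vdash^{\rho[\alpha\mapsto e]}B).
\end{alignat*}
The next two properties are needed only for soundness.

\begin{lemma}[Semantic Persistency and Substitution]\label{lem:sem}\leavevmode
\begin{enumerate}
\item If $w,d\Vdash^\rho A$, $w\preccurlyeq v$ and $d\preceq_v e$, then
  $v,e\Vdash^\rho A$.
\item If $\rho'=\rho\circ\sigma$ on $\FC(A)$, then
  $w,d\Vdash^{\rho'}A\iff w,d\Vdash^\rho A\sigma$. In particular, satisfaction
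  of $A$ depends only on the values assigned to $\FC(A)$.
\end{enumerate}
\end{lemma}

\section{Soundness and Completeness}\label{sec:main}

We write $w\Vdash^\rho\Gamma$ if $\rho$ sends the $\preceq$-edges of $\Gamma$
into $\preceq_w$ and its $\sqsubseteq$-edges into $\sqsubseteq_w$, and
$w,\rho(\delta)\Vdash^\rho B$ for each item $B^\delta$ of $\Gamma$. Let $A$ be
over $\Gamma$, let $\gamma,\delta\in\Dom(\Gamma)$, and let $\trianglelefteq$
stand for $\preceq$ or $\sqsubseteq$. Semantic consequence quantifies over all
models, worlds $w$ and $w$-assignments $\rho$:
\begin{alignat*}{2}
&\Gamma\Vdash A &&\iff w,\rho(\pos(\Gamma))\Vdash^\rho A
  \text{ whenever } w\Vdash^\rho\Gamma;\\
&\Gamma\Vdash\gamma\trianglelefteq\delta &&\iff
  \rho(\gamma)\trianglelefteq_w\rho(\delta)
  \text{ whenever } w\Vdash^\rho\Gamma.
\end{alignat*}

\begin{theorem}[Kripke Soundness]\label{thm:sound}\leavevmode
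\begin{enumerate}
\item $\Gamma\vdash A$ implies $\Gamma\Vdash A$.
\item $\Gamma\vdash\gamma\trianglelefteq\delta$ implies
  $\Gamma\Vdash\gamma\trianglelefteq\delta$, for
  ${\trianglelefteq}\in\{\preceq,\sqsubseteq\}$.
\end{enumerate}
\end{theorem}

For the converse, we collect the extensions of a context that are positioned
inside a given scope.

\begin{definition}[Availability]\label{def:avail}
For $\gamma\in\Dom(\Gamma)$ and $A$ over $\Gamma$, put
\begin{align*}
  \In(\Gamma,\gamma)&=\{\Theta\succcurlyeq\Gamma\mid
     \gamma\preceq_\Theta\pos(\Theta)\},\\
  \Gamma\vdash_\gamma A&\iff
     \Theta\vdash A\text{ for all }\Theta\in\In(\Gamma,\gamma).
\end{align*}
\end{definition}

Only the final position of $\Theta$ is constrained. An extension may leave the
scope $\gamma$ and come back to it later.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\Gamma\preccurlyeq\Delta$ and $\gamma\preceq_\Delta\delta$, then
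  $\In(\Delta,\delta)\subseteq\In(\Gamma,\gamma)$.
\item If $\Delta\vdash_\delta A$ and $\delta\preceq_\Delta\pos(\Delta)$, then
  $\Delta\vdash A$.
\item If $A^\delta\in\Delta$, then $\Delta\vdash_\delta A$.
\end{enumerate}
\end{lemma}

The main observation is that availability satisfies the same recursive clauses
as satisfaction.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $\gamma\in\Dom(\Gamma)$, and let the formulas on the left be over $\Gamma$.
With $\delta$ ranging over $\Dom(\Delta)$,
\begin{alignat*}{2}
&\Gamma\vdash_\gamma A\to B &&\iff \forall\Delta\succcurlyeq\Gamma.\
  \forall\delta\succeq_\Delta\gamma.\
  (\Delta\vdash_\delta A\implies\Delta\vdash_\delta B);\\
&\Gamma\vdash_\gamma\bx{\beta}B &&\iff \forall\Delta\succcurlyeq\Gamma.\
  \forall\delta\sqsupseteq_\Delta\gamma.\
  (\beta\preceq_\Delta\delta\implies\Delta\vdash_\delta B);\\
&\Gamma\vdash_\gamma\all{\alpha}{\beta}B &&\iff
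  \forall\Delta\succcurlyeq\Gamma.\ \forall\delta\succeq_\Delta\beta.\
  (\Delta\vdash_\gamma B[\alpha:=\delta]).
\end{alignat*}
\end{lemma}

No induction is involved. In each line, the direction from left to right is one
application of the elimination rule, and the converse is one application of the
introduction rule. It remains to make availability and satisfaction agree on
atoms.

\begin{definition}[Canonical Model]
The worlds of $\Mc$ are the contexts, ordered by $\preccurlyeq$. The structure
at $\Gamma$ is
$\langle\Dom(\Gamma),\preceq_\Gamma,\sqsubseteq_\Gamma,V_\Gamma,\rt\rangle$,
where $V_\Gamma(p)=\{\gamma\in\Dom(\Gamma)\mid\Gamma\vdash_\gamma p\}$.
\end{definition}

\begin{lemma}\label{lem:model}
$\Mc$ satisfies the conditions on a \BML-model.
\end{lemma}

An assignment in $\Mc$ maps classifiers to classifiers, so it can also be read
as a substitution.

\begin{lemma}[Truth Lemma]\label{lem:truth}
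In $\Mc$, for every $\gamma\in\Dom(\Gamma)$ and every $\Gamma$-assignment
$\rho$ defined on $\FC(A)$,
\[
  \Gamma,\gamma\Vdash^\rho A\iff\Gamma\vdash_\gamma A\rho.
\]
\end{lemma}

Taking $\rho$ to be the identity and $\gamma=\pos(\Gamma)$ yields the main
result.

\begin{theorem}[Kripke Completeness]\label{thm:complete}\leavevmode
\begin{enumerate}
\item $\Gamma\Vdash A$ implies $\Gamma\vdash A$.
\item $\Gamma\Vdash\gamma\trianglelefteq\delta$ implies
  $\Gamma\vdash\gamma\trianglelefteq\delta$, for
  ${\trianglelefteq}\in\{\preceq,\sqsubseteq\}$.
\end{enumerate}
\end{theorem}

\section{Relation to the Original Proof}\label{sec:meta}

Persistency of derivations is an input to the proof in~\cite{MM}. Here it is a
consequence of soundness and the truth lemma.

\begin{corollary}[Persistency]\label{cor:pers}
If $\Gamma\vdash A$, $\Gamma\preccurlyeq\Theta$ and
$\pos(\Gamma)\preceq_\Theta\pos(\Theta)$, then $\Theta\vdash A$.
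\end{corollary}

We can also recover the encoding~\eqref{eq:old}.

\begin{corollary}\label{cor:old}
$\Gamma\vdash_\gamma A\iff\Gamma,\shut{\rt}\vdash\bx{\gamma}A$.
\end{corollary}

Hence $\Mc$ turns out to equal the canonical model of~\cite{MM}, and
Lemma~\ref{lem:truth} implies the truth lemma proved there. The saving comes
from how the model is described. Passing from the single derivation on the
right of Corollary~\ref{cor:old} to the family of derivations on the left is a
form of weakening, and completeness never needs to take that step.

\section{Related Work}\label{sec:related}

\paragraph*{Bounded Modal Logic}
The logic, its semantics, Theorems~\ref{thm:sound} and~\ref{thm:complete}, and
the frame of the canonical model are due to Murase and Maniwa~\cite{MM}. Our
soundness proof follows theirs, with the three introduction cases merged. They
also develop a lambda calculus, a staged semantics and embeddings of other
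staging calculi, which we do not treat. Subsequent work by Murase and
Igarashi~\cite{MI} studies type soundness for a language with classifiers and
mutable state.

\paragraph*{Completeness and Normalization by Evaluation}
Proving one half of a truth lemma by eliminations and the other half by
introductions is the pattern of reflection and reification in normalization by
evaluation, which goes back to Berger and Schwichtenberg~\cite{BS}.
Coquand~\cite{Coq} developed it as a Kripke completeness proof, and Herbelin
and Lee~\cite{HL} treated implication with universal quantification. Valliappan
et al.~\cite{VRT} and Hu and Pientka~\cite{HP} applied it to Fitch- and
Kripke-style modal calculi. Their calculi have neither classifiers nor bounded
modalities, and their worlds are related by weakenings that act on derivations.

\paragraph*{Quantifying over Context Extensions}
Making a predicate monotone by quantifying over all extensions of a context is
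a standard device; see, for example, the box operator used by
Allais~\cite{All}. Replacing one term by a family of terms indexed by contexts
is also known from the liftable terms described by Abel~\cite{Abel}.
Availability adapts these ideas. What is specific to \BML{} is the index set
$\In(\Gamma,\gamma)$. It lets us speak about scopes other than the current one,
and it contains the contexts $\Theta,\shut{\gamma}$ required by
$\Box$-elimination.

\section{Conclusion and Future Work}

We proved completeness of \BML{} by checking that availability in a scope
satisfies the Kripke clauses, with one inference rule for each direction of
each clause. The argument uses nothing about derivability except its closure
under the seven rules. It does rely on every connective having a universally
quantified clause. Adding disjunction or a possibility modality would call for
a further idea, and the cover semantics of Valliappan~\cite{Val} is a natural
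candidate.

\appendix

\section{Proofs for Section~\ref{sec:sem}}

\begin{proof}[Proof of Lemma~\ref{lem:sem}]
Both parts are inductions on $A$.

(1) For an atom, $V_v(p)$ contains $V_w(p)$ and is upward closed. Otherwise,
let $u\succcurlyeq v$. Then $u\succcurlyeq w$ and $d\preceq_u e$, so
$e\preceq_u f$ implies $d\preceq_u f$, and $e\sqsubseteq_u f$ implies
$d\sqsubseteq_u f$. Thus each instance of the clause for $\to$ or $\Box$ at
$(v,e)$ is an instance of that clause at $(w,d)$. For $\all{\alpha}{\beta}B$
and $f\succeq_u\rho(\beta)$, we have $u,d\Vdash^{\rho[\alpha\mapsto f]}B$, and
the induction hypothesis (IH) replaces $d$ by $e$.

(2) The case of an atom is trivial. For $\to$ and $\Box$, the two clauses agree
by the IH and, for a bound $\beta$, by $\rho'(\beta)=\rho(\sigma(\beta))$. For
$A=\all{\alpha}{\beta}B$, choose $\alpha$ outside $\FC(A)\cup\sigma(\FC(A))$.
Then $A\sigma=\all{\alpha}{\sigma(\beta)}B(\sigma[\alpha\mapsto\alpha])$, and
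the IH applies to $B$ with $\rho'[\alpha\mapsto e]$, $\rho[\alpha\mapsto e]$
and $\sigma[\alpha\mapsto\alpha]$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\subsection{Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
(2) If $w\Vdash^\rho\Gamma$, the inverse image of $\trianglelefteq_w$ under
$\rho$ is a preorder containing the edges that generate
$\trianglelefteq_\Gamma$. For $\sqsubseteq$, this uses
${\preceq_w}\subseteq{\sqsubseteq_w}$.

(1) We use induction on the derivation, in the notation of
Figure~\ref{fig:rules}. Let $w\Vdash^\rho\Gamma$ and $d=\rho(\pos(\Gamma))$.

\case{Hyp} We have $w,\rho(\delta)\Vdash^\rho A$, and $\rho(\delta)\preceq_w d$
by~(2). Apply Lemma~\ref{lem:sem}(1).

\case{$\to$-I, $\Box$-I, $\forall$-I} The premise is $\Gamma,X\vdash B$, where
$X$ declares $\delta$. To verify the clause for the conclusion at $(w,d)$, take
$v\succcurlyeq w$ and $e\in D_v$ such that, respectively,
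\[
  d\preceq_v e\text{ and }v,e\Vdash^\rho A;\qquad
  d\sqsubseteq_v e\text{ and }\rho(\beta)\preceq_v e;\qquad
  \rho(\beta)\preceq_v e.
\]
Put $\rho'=\rho[\delta\mapsto e]$. As $\delta\notin\Dom(\Gamma)$, these
conditions and Lemma~\ref{lem:sem} give $v\Vdash^{\rho'}\Gamma,X$. For
$\forall$-I, the IH yields $v,d\Vdash^{\rho'}B$, as required. For the other two
rules it yields $v,e\Vdash^{\rho'}B$, and $\rho'$ may be replaced by $\rho$
because $\delta\notin\FC(B)$.

\case{$\to$-E} By the IH, $A\to B$ and $A$ hold at $(w,d)$. Take $v=w$ and
$e=d$ in the clause for~$\to$.

\case{$\Box$-E} The item $\shut{\gamma}$ adds no edge or hypothesis, so the IH
gives $w,\rho(\gamma)\Vdash^\rho\bx{\beta}B$. Since $\Gamma,\shut{\gamma}$ is a
context, $\gamma\sqsubseteq_\Gamma\pos(\Gamma)$. By~(2),
$\rho(\gamma)\sqsubseteq_w d$ and $\rho(\beta)\preceq_w d$. Hence
$w,d\Vdash^\rho B$.

\case{$\forall$-E} By~(2), $\rho(\beta)\preceq_w\rho(\delta)$, so the IH gives
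$w,d\Vdash^{\rho[\alpha\mapsto\rho(\delta)]}B$. Apply Lemma~\ref{lem:sem}(2).
\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) If $\Theta\in\In(\Delta,\delta)$, then $\Theta\succcurlyeq\Gamma$ and
$\gamma\preceq_\Theta\delta\preceq_\Theta\pos(\Theta)$.
(2) Here $\Delta\in\In(\Delta,\delta)$.
(3) Each $\Theta\in\In(\Delta,\delta)$ satisfies both premises of Hyp.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unfold}]
In each direction ($\Rightarrow$), we are given $\Delta$ and $\delta$ as on the
right. In each direction ($\Leftarrow$), we are given
$\Theta\in\In(\Gamma,\gamma)$ and must derive the formula on the left in
$\Theta$. For this we pick $\delta\notin\Dom(\Theta)$, which is not free in
that formula because the formula is over $\Gamma$.

\case{$A\to B$}
\dir{\Rightarrow} Suppose $\Delta\vdash_\delta A$, and let
$\Theta\in\In(\Delta,\delta)$. Then $\Theta\vdash A$, and $\Theta\vdash A\to B$
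by Lemma~\ref{lem:basic}(1). By $\to$-E, $\Theta\vdash B$.
\dir{\Leftarrow} Put $\Delta=\Theta,A^\delta$. Then
$\gamma\preceq_\Delta\pos(\Theta)\preceq_\Delta\delta$, and
$\Delta\vdash_\delta A$ by Lemma~\ref{lem:basic}(3). Hence
$\Delta\vdash_\delta B$. As $\pos(\Delta)=\delta$, Lemma~\ref{lem:basic}(2)
gives $\Delta\vdash B$. By $\to$-I, $\Theta\vdash A\to B$.

\case{$\bx{\beta}B$}
\dir{\Rightarrow} Suppose $\beta\preceq_\Delta\delta$, and let
$\Theta\in\In(\Delta,\delta)$. Since
$\gamma\sqsubseteq_\Theta\delta\preceq_\Theta\pos(\Theta)$, the list
$\Theta,\shut{\gamma}$ is a context. It extends $\Gamma$ and has position
$\gamma$, so it belongs to $\In(\Gamma,\gamma)$. Therefore
$\Theta,\shut{\gamma}\vdash\bx{\beta}B$. Also
$\beta\preceq_\Theta\delta\preceq_\Theta\pos(\Theta)$. By $\Box$-E,
$\Theta\vdash B$.
\dir{\Leftarrow} Put $\Delta=\Theta,\open{\delta}{\beta}$. Then
$\gamma\preceq_\Delta\pos(\Theta)\sqsubseteq_\Delta\delta$ and
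$\beta\preceq_\Delta\delta$. Hence $\Delta\vdash_\delta B$. As
$\pos(\Delta)=\delta$, Lemma~\ref{lem:basic}(2) gives $\Delta\vdash B$. By
$\Box$-I, $\Theta\vdash\bx{\beta}B$.

\case{$\all{\alpha}{\beta}B$}
\dir{\Rightarrow} Let $\Theta\in\In(\Delta,\gamma)$. Then
$\Theta\vdash\all{\alpha}{\beta}B$ by Lemma~\ref{lem:basic}(1), and
$\beta\preceq_\Theta\delta$. By $\forall$-E, $\Theta\vdash B[\alpha:=\delta]$.
\dir{\Leftarrow} Put $\Delta=\Theta,\delta\within\beta$. Then
$\beta\preceq_\Delta\delta$, so $\Delta\vdash_\gamma B[\alpha:=\delta]$. As
$\gamma\preceq_\Delta\pos(\Theta)=\pos(\Delta)$, Lemma~\ref{lem:basic}(2) gives
$\Delta\vdash B[\alpha:=\delta]$. By $\forall$-I, $\Theta$ derives
$\all{\delta}{\beta}B[\alpha:=\delta]$, which is $\all{\alpha}{\beta}B$ with
its bound classifier renamed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
By definition, ${\preceq_\Gamma}\subseteq{\sqsubseteq_\Gamma}$ are preorders,
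and they increase with $\Gamma$, as does the domain. Each declared classifier
receives a $\preceq$-edge from an earlier one, so $\rt$ is least. By
Lemma~\ref{lem:basic}(1), $V_\Gamma(p)$ is upward closed (take $\Delta=\Gamma$)
and increases with $\Gamma$ (take $\delta=\gamma$).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
We use induction on $A$, for all $\Gamma$, $\gamma$ and $\rho$. For an atom,
the claim is the definition of $V_\Gamma$. For a compound formula, the IH turns
the satisfaction clause for $A$ into the right-hand side of
Lemma~\ref{lem:unfold} for $A\rho$. This is literal for $\to$ and $\Box$. For
$A=\all{\alpha}{\beta}B$, choose $\alpha\notin\Dom(\Gamma)\cup\FC(A)$ and put
$B'=B(\rho[\alpha\mapsto\alpha])$. Then $A\rho=\all{\alpha}{\rho(\beta)}B'$,
and $B'[\alpha:=\delta]=B(\rho[\alpha\mapsto\delta])$ because $\alpha$ is not a
value of $\rho$. So the two conditions match in this case too.
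\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Work at the world $\Gamma$ of $\Mc$, with the identity assignment $\id$ on
$\Dom(\Gamma)$. The edges of $\Gamma$ hold by definition. Its hypotheses hold
by Lemma~\ref{lem:basic}(3) and Lemma~\ref{lem:truth}. Thus
\begin{equation}\label{eq:self}
  \Gamma\Vdash^{\id}\Gamma.
\end{equation}
(1) If $\Gamma\Vdash A$, then $\Gamma,\pos(\Gamma)\Vdash^{\id}A$
by~\eqref{eq:self}. Lemma~\ref{lem:truth} gives
$\Gamma\vdash_{\pos(\Gamma)}A$, and Lemma~\ref{lem:basic}(2) gives
$\Gamma\vdash A$.

\noindent(2) If $\Gamma\Vdash\gamma\trianglelefteq\delta$, then
$\gamma\trianglelefteq_\Gamma\delta$ by~\eqref{eq:self}, which is the required
judgment.
\end{proof}

\section{Proofs for Section~\ref{sec:meta}}

\begin{proof}[Proof of Corollary~\ref{cor:pers}]
Soundness and~\eqref{eq:self} give $\Gamma,\pos(\Gamma)\Vdash^{\id}A$. By
Lemma~\ref{lem:truth}, $\Gamma\vdash_{\pos(\Gamma)}A$, and
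$\Theta\in\In(\Gamma,\pos(\Gamma))$ by assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:old}]
Since $\rt$ is least, $\Gamma,\shut{\rt}$ is a context.
\dir{\Rightarrow} For fresh $\delta$, the context
$\Gamma,\shut{\rt},\open{\delta}{\gamma}$ belongs to $\In(\Gamma,\gamma)$ and
hence derives $A$. Apply $\Box$-I.
\dir{\Leftarrow} By~\eqref{eq:self}, the world $\Gamma$ also satisfies the
context $\Gamma,\shut{\rt}$ under $\id$. Soundness gives
$\Gamma,\rt\Vdash^{\id}\bx{\gamma}A$. As $\rt\sqsubseteq_\Gamma\gamma$ and
$\gamma\preceq_\Gamma\gamma$, we obtain $\Gamma,\gamma\Vdash^{\id}A$, and
Lemma~\ref{lem:truth} gives $\Gamma\vdash_\gamma A$.
\end{proof}

\end{document}
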